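\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\os}{\overline{\sigma}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Stab}{\operatorname{Stab}}

\begin{document}

\title{Tournaments and the torsion of the crystallographic
quotients of the Artin braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
\emph{Let $B_n$ be the Artin braid group, and let $P_n$ be its pure
subgroup. Gon\c{c}alves, Guaschi and Ocampo proved that the conjugacy
classes of finite-order elements of $B_n/[P_n,P_n]$ correspond
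bijectively to those of the permutations of odd order in $S_n$. We give
a short proof of this theorem, and of its extension to all finite
subgroups due to Beck and Marin. The group acts on integer vectors whose
parities encode tournaments, and a finite subgroup fixes the
coordinatewise maximum of any of its orbits. The proof uses no
cohomology, no linear systems and no analysis of cycle types.}
\end{abstract}

\section{Introduction}

Let $n\geq 2$, let $B_n$ be the Artin braid group on $n$ strings, and
let $P_n$ be the kernel of the homomorphism $\sigma\colon B_n\to S_n$
that sends a braid to its permutation. Writing $G=B_n/[P_n,P_n]$ and
$L=P_n/[P_n,P_n]$, we have an extension:
\begin{equation*}
1\longrightarrow L\longrightarrow G
\stackrel{\os}{\longrightarrow} S_n\longrightarrow 1.
\end{equation*}
The group $G$ occurs in the work of Tits on extended Coxeter
groups~\cite{Tits} and in that of Panaite and Staic on braided
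categories~\cite{PS}. Gon\c{c}alves, Guaschi and Ocampo showed that it
is crystallographic, and their main result classifies its torsion. The
purpose of this paper is to give a simpler proof of that classification.

\begin{thm}[{\cite[Theorem~2, Corollary~4 and Theorem~5]{GGO}}]
\label{th:elements}
Let $n\geq 2$.
\begin{enumerate}[(a)]
\item If $g\in B_n/[P_n,P_n]$ has finite order, then this order is odd
and is equal to that of $\os(g)$.
\item Every $\theta\in S_n$ of odd order $r$ is the image under $\os$ of
an element of order $r$.
\item Finite-order elements $g,g'\in B_n/[P_n,P_n]$ are conjugate
precisely when $\os(g)$ and $\os(g')$ have the same cycle type.
\end{enumerate}
Hence $\os$ induces a bijection from the conjugacy classes of
finite-order elements (resp.\ finite cyclic subgroups) of
$B_n/[P_n,P_n]$ to those of the elements (resp.\ cyclic subgroups) of
$S_n$ of odd order.
\end{thm}

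The proof in~\cite{GGO} constructs an element for each cycle type, lists
its orbits on a basis of $L$, and solves the resulting linear systems.
Marin extended many of the results of~\cite{GGO} to complex reflection
groups, obtaining torsion from regular elements~\cite{Marin}. Beck and
Marin then determined all of the finite subgroups in that generality
(see also~\cite{GGO2}). For $B_n$, their result reads as follows, and
Theorem~\ref{th:elements} is essentially its cyclic case.

\begin{thm}[{\cite[Theorem~2 and Corollary~13]{BM}}]\label{th:subgroups}
Let $n\geq 2$.
\begin{enumerate}[(a)]
\item Every finite subgroup of $B_n/[P_n,P_n]$ has odd order and is
mapped injectively by $\os$.
\item Every subgroup of $S_n$ of odd order is the image under $\os$ of a
finite subgroup.
\item Two finite subgroups with the same image under $\os$ are conjugate
by an element of $P_n/[P_n,P_n]$.
\end{enumerate}
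Hence $\os$ induces a bijection from the conjugacy classes of finite
subgroups of $B_n/[P_n,P_n]$ to those of the subgroups of $S_n$ of odd
order.
\end{thm}

The argument of~\cite{BM} is the shortest previous proof of either
theorem that we know. It starts from the description of $L$ as a
permutation module. For a subgroup $H$ of $S_n$, it uses Shapiro's lemma
and an earlier computation of Beck~\cite{Beck} to identify the class of
the extension in $H^2(H,L)$ with a family of characters of hyperplane
stabilisers. Conjugacy is then deduced from the vanishing of $H^1(H,L)$.

Our proof requires neither the extension class nor any cohomology. We
quote only two facts about braids, namely Artin's presentation of $B_n$
and his generating set of $P_n$. In Section~\ref{sec:tourn}, we recall
why a permutation group has odd order exactly when it preserves a
tournament. In Section~\ref{sec:action}, we let $G$ act on
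$\Z^{n(n-1)/2}$, and we observe that modulo $2$, this is the action of
$S_n$ on tournaments. In Section~\ref{sec:proofs}, we prove both
theorems: point stabilisers supply the finite subgroups, and the
coordinatewise maximum of an orbit supplies the fixed points that rule
out even torsion and yield conjugacy. In Section~\ref{sec:frob}, we
recover the results of~\cite{GGO} on Abelian subgroups and on the
Frobenius group of order $21$.

The action that we use is not new. Up to a factor of $2$, it is the
affine realisation of $G$ recorded by Ocampo~\cite[Section~2.2]{Oc}, and
our Lemma~\ref{lem:action} is the same verification. Its translation
part counts the signed crossings of each pair of strings, so is the
symmetrised crossing matrix of~\cite{BGKN}; see~\cite{Digne,Tits} for
related constructions for Coxeter groups. The relation between
tournaments and odd order is classical~\cite{Moon}, and taking the
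supremum of an orbit is a familiar way to find a fixed point. To our
knowledge, what is new is the reading of parities as tournaments, and
its combination with this fixed point argument to classify the torsion
of $G$.

\section{Tournaments and groups of odd order}\label{sec:tourn}

This section contains the one combinatorial fact that we need. All
actions are on the left, and permutations are composed from right to
left. The opposite convention, used in~\cite{GGO}, replaces $\os(g)$ by
its inverse and does not affect the theorems.

\begin{defn}
A \emph{tournament} on $\{1,\ldots,n\}$ is a set $T$ of ordered pairs of
distinct elements that contains exactly one of $(i,j)$ and $(j,i)$
whenever $i\neq j$. The group $S_n$ acts on the set of tournaments, and
the stabiliser of $T$ is denoted by $\Aut(T)$.
\end{defn}

\begin{lem}\label{lem:odd}
A subgroup $H$ of $S_n$ preserves some tournament if and only if its
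order is odd.
\end{lem}

\begin{proof}
If $|H|$ is even, then $H$ contains an involution. This exchanges two
points, so it preserves no tournament. If $|H|$ is odd, then no element
of $H$ exchanges two points, so for all $i\neq j$, the $H$-orbits of
$(i,j)$ and $(j,i)$ are distinct. Choose one orbit from each such pair
of opposite orbits. Their union is an $H$-invariant tournament.
\end{proof}

\section{Artin braid groups and tournaments}\label{sec:action}

In this section, we define the action of $G$ and reduce it modulo $2$.
Recall from~\cite{Artin,Hansen} that $B_n$ has generators
$\sigma_1,\ldots,\sigma_{n-1}$ and defining relations
\begin{equation*}
\sigma_k\sigma_l=\sigma_l\sigma_k \quad (|k-l|\geq 2),\qquad
\sigma_k\sigma_{k+1}\sigma_k=\sigma_{k+1}\sigma_k\sigma_{k+1}
\quad (1\leq k\leq n-2),
\end{equation*}
that $\sigma(\sigma_k)$ is the transposition $\tau_k=(k,k+1)$, and that
$P_n$ is generated by the braids
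\begin{equation*}
A_{i,j}=(\sigma_{j-1}\cdots\sigma_{i+1})\,\sigma_i^2\,
(\sigma_{j-1}\cdots\sigma_{i+1})^{-1},\qquad 1\leq i<j\leq n.
\end{equation*}
We use the same symbol for a braid and its image in $G$.

Let $V$ be the free Abelian group with a basis $e_{i,j}=e_{j,i}$ indexed
by the two-element subsets of $\{1,\ldots,n\}$, and denote the
coordinates of $x\in V$ by $x_{i,j}$. The group $S_n$ acts linearly on
$V$ by $\theta e_{i,j}=e_{\theta(i),\theta(j)}$. Set:
\begin{equation}\label{eq:action}
\sigma_k\cdot x=\tau_k x+e_{k,k+1}.
\end{equation}

\begin{lem}\label{lem:action}
Equation~\eqref{eq:action} defines an action of $G$ on $V$ that
satisfies $g\cdot x=\os(g)x+g\cdot 0$. The subgroup $L$ acts by
translations, and $a\mapsto a\cdot 0$ is an isomorphism from $L$ to $2V$.
\end{lem}

\begin{proof}
If $|k-l|\geq 2$, then $\sigma_k\sigma_l$ and $\sigma_l\sigma_k$ both
send $x$ to $\tau_k\tau_l x+e_{k,k+1}+e_{l,l+1}$. The words
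$\sigma_k\sigma_{k+1}\sigma_k$ and $\sigma_{k+1}\sigma_k\sigma_{k+1}$
both send $x$ to
\begin{equation*}
\tau_k\tau_{k+1}\tau_k x+e_{k,k+1}+e_{k,k+2}+e_{k+1,k+2}.
\end{equation*}
So $B_n$ acts by affine bijections, with linear part given by $\sigma$.
Now $\sigma_i^2$ translates by $2e_{i,i+1}$, and
$\tau_{j-1}\cdots\tau_{i+1}$ fixes $i$ and sends $i+1$ to $j$, so
$A_{i,j}$ translates by $2e_{i,j}$. Thus $P_n$ acts by translations, and
$[P_n,P_n]$ acts trivially. Finally, the homomorphism
$a\mapsto a\cdot 0$ sends the generators $A_{i,j}$ of the Abelian group
$L$ to a basis of $2V$, so it is an isomorphism.
\end{proof}

To each $x\in V$ we associate a tournament $T(x)$ as follows:
\begin{equation*}
\text{for $i<j$,}\qquad
(i,j)\in T(x) \text{ if $x_{i,j}$ is even,}\qquad
(j,i)\in T(x) \text{ if $x_{i,j}$ is odd.}
\end{equation*}

\begin{lem}\label{lem:parity}\mbox{}
\begin{enumerate}[(a)]
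\item Every tournament is of the form $T(x)$. If $T(x)=T(y)$, then there
is a unique $a\in L$ such that $a\cdot x=y$.
\item For all $g\in G$ and $x\in V$, we have $T(g\cdot x)=\os(g)T(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $x\mapsto T(x)$ identifies $V/2V$ with the set of tournaments,
so~(a) follows from Lemma~\ref{lem:action}. It suffices to check~(b) for
$g=\sigma_k$. Let $y=\sigma_k\cdot x$, and let $i<j$. If
$(i,j)\neq(k,k+1)$, then $\tau_k(i)<\tau_k(j)$ and
$y_{\tau_k(i),\tau_k(j)}=x_{i,j}$. If $(i,j)=(k,k+1)$, then
$\tau_k(i)>\tau_k(j)$ and $y_{\tau_k(i),\tau_k(j)}=x_{i,j}+1$. In both
cases, $(\tau_k(i),\tau_k(j))\in T(y)$ if and only if $(i,j)\in T(x)$.
\end{proof}

\begin{rems}
Lemma~\ref{lem:action} also gives \cite[Proposition~1 and
Theorem~3(a)]{GGO} (compare~\cite{Oc}). Neither is needed below.
\begin{enumerate}[(a)]
\item The action extends to an action by isometries on $V\otimes\R$. If
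$n\geq 3$, it is faithful, because $S_n$ acts faithfully on two-element
subsets and $L$ acts faithfully on $V$. The lattice of translations $2V$
has finite index in $G$, so $G$ is crystallographic of dimension
$n(n-1)/2$. The same conclusion holds for $n=2$, when $G\cong\Z$.
\item If $n\leq m$, the natural homomorphism
$B_n/[P_n,P_n]\to B_m/[P_m,P_m]$ is injective. Indeed, its kernel lies
in $L$, and the basis $(A_{i,j})$ of $L$ is sent to part of a basis of
$P_m/[P_m,P_m]$.
\end{enumerate}
\end{rems}

\section{Finite subgroups of $B_n/[P_n,P_n]$ and their conjugacy classes}
\label{sec:proofs}

In this section, we determine the stabiliser $\Stab(x)\leq G$ of each
$x\in V$, we show that every finite subgroup lies in such a stabiliser,
and we deduce the two theorems.

\begin{prop}\label{prop:stab}
For all $x\in V$, the homomorphism $\os$ maps $\Stab(x)$ isomorphically
onto $\Aut(T(x))$.
\end{prop}

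\begin{proof}
By Lemma~\ref{lem:parity}(b), $\os$ maps $\Stab(x)$ into $\Aut(T(x))$.
Let $\theta\in\Aut(T(x))$, and choose $g\in G$ with $\os(g)=\theta$.
Then $T(g\cdot x)=T(x)$, so by Lemma~\ref{lem:parity}(a), exactly one
element of the coset $Lg=\os^{-1}(\theta)$ fixes $x$.
\end{proof}

\begin{prop}\label{prop:fixed}
Every finite subgroup $K$ of $G$ fixes a point $x\in V$. If $\os(K)$
preserves a tournament $T$, then $x$ may be chosen so that $T(x)=T$.
\end{prop}

\begin{proof}
Take any $y\in V$, and let
\begin{equation*}
x=\max_{g\in K}\; g\cdot y,
\end{equation*}
the maximum being taken in each coordinate separately. An element
$h\in K$ acts by permuting the coordinates and adding a constant vector,
and both operations commute with this maximum. Hence
$h\cdot x=\max_{g\in K}\, (hg)\cdot y=x$.

If $\os(K)$ preserves $T$, choose $y$ with $T(y)=T$. By
Lemma~\ref{lem:parity}(b), the vectors $g\cdot y$, where $g\in K$, are
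all congruent to $y$ modulo $2$. So is their maximum, and thus $T(x)=T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:subgroups}]\mbox{}
\begin{enumerate}[(a)]
\item By Proposition~\ref{prop:fixed}, a finite subgroup $K$ lies in some
$\Stab(x)$. By Proposition~\ref{prop:stab}, $\os$ embeds $K$ in
$\Aut(T(x))$, whose order is odd by Lemma~\ref{lem:odd}.

\item A subgroup $H\leq S_n$ of odd order preserves a tournament, which
we write as $T(x)$. By Proposition~\ref{prop:stab}, $H$ is the image of
a subgroup of the finite group $\Stab(x)$.

\item Let $K$ and $K'$ be finite subgroups with the same image $H$.
By~(a) and Lemma~\ref{lem:odd}, $H$ preserves a tournament $T$. By
Proposition~\ref{prop:fixed}, $K$ and $K'$ fix points $x$ and $x'$
respectively, with $T(x)=T(x')=T$. Lemma~\ref{lem:parity}(a) gives
$a\in L$ with $a\cdot x=x'$. Then $aKa^{-1}$ and $K'$ are subgroups of
$\Stab(x')$ with the same image $H$, so they are equal by
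Proposition~\ref{prop:stab}.
\end{enumerate}
Finally, if two finite subgroups have conjugate images, then since $\os$
is surjective, we may conjugate one of them to make the images equal.
The stated bijection thus follows from~(a),~(b) and~(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:elements}]
For parts~(a) and~(b), apply Theorem~\ref{th:subgroups}(a) and~(b) to
$\langle g\rangle$ and $\langle\theta\rangle$. In~(c), conjugate elements
clearly have permutations of the same cycle type. Conversely, if the
cycle types agree, then after conjugating $g$, we may assume that
$\os(g)=\os(g')$. Theorem~\ref{th:subgroups}(c) gives $a\in L$ with
$aga^{-1}\in\langle g'\rangle$. As $\os(aga^{-1})=\os(g')$ and $\os$ is
injective on $\langle g'\rangle$, we obtain $aga^{-1}=g'$. This proves
the bijection for elements. The one for cyclic subgroups is the
restriction of that of Theorem~\ref{th:subgroups}, because a finite
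subgroup is isomorphic to its image.
\end{proof}

\section{Abelian and Frobenius subgroups of $B_n/[P_n,P_n]$}
\label{sec:frob}

We finish with the remaining results of~\cite{GGO} on finite subgroups.
Identify $\{1,\ldots,7\}$ with $\Z_7$, and let $\mathcal F\leq S_7$ be
generated by $\alpha\colon t\mapsto t+1$ and $\beta\colon t\mapsto 2t$.
This is the Frobenius group of order $21$.

\begin{cor}\label{cor:frob}
A finite group, Abelian or not, embeds in $B_n/[P_n,P_n]$ if and only if
it has odd order and embeds in $S_n$. In particular, $\mathcal F$ embeds
in $B_n/[P_n,P_n]$ whenever $n\geq 7$. If $n=7$, all of the subgroups
isomorphic to $\mathcal F$ are conjugate.
\end{cor}

\begin{proof}
By Theorem~\ref{th:subgroups}, we need only show that every subgroup
$H\leq S_7$ of order $21$ is conjugate to $\mathcal F$. Its Sylow
$7$-subgroup is normal, and up to conjugacy is $\langle\alpha\rangle$.
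So $H$ lies in the normaliser of $\langle\alpha\rangle$, which is the
affine group $\Z_7\rtimes\Z_7^{\times}$. It is therefore the preimage of
$\{1,2,4\}$, the only subgroup of $\Z_7^{\times}$ of order $3$, and this
preimage is $\mathcal F$.
\end{proof}

\begin{rem}
Proposition~\ref{prop:stab} also produces explicit embeddings. The group
$\mathcal F$ preserves the Paley tournament
$\{(i,j)\mid j-i\equiv 1,2,4 \pmod 7\}$, which is $T(x)$ for
\begin{equation*}
x=e_{1,4}+e_{2,5}+e_{3,6}+e_{4,7}+e_{1,6}+e_{2,7}+e_{1,7}.
\end{equation*}
The braids
\begin{equation*}
u=\sigma_1^{-1}\sigma_2^{-1}\sigma_3\sigma_4^{-1}\sigma_5\sigma_6
\quad\text{and}\quad
v=\sigma_1^{-1}\sigma_3^{-1}\sigma_5^{-1}\sigma_2\sigma_4\sigma_3
\end{equation*}
have permutations $\alpha$ and $\beta$ respectively. Since
$\sigma_k^{\pm1}\cdot y=\tau_k y\pm e_{k,k+1}$, we find that:
\begin{align*}
u\cdot 0&=-e_{1,2}-e_{1,3}+e_{1,4}-e_{1,5}+e_{1,6}+e_{1,7}=x-\alpha x,\\
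v\cdot 0&=-e_{1,2}-e_{3,4}-e_{5,6}+e_{1,4}+e_{3,6}+e_{1,6}=x-\beta x.
\end{align*}
So $u$ and $v$ fix $x$, and hence they generate a copy of $\mathcal F$ in
$B_7/[P_7,P_7]$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Artin} E.~Artin, Theory of braids, \emph{Ann.\ of Math.}
\textbf{48} (1947), 101--126.

\bibitem{Beck} V.~Beck, Abelianization of subgroups of reflection groups
and their braid groups: an application to cohomology,
\emph{Manuscripta Math.} \textbf{136} (2011), 273--293.

\bibitem{BM} V.~Beck and I.~Marin, Torsion subgroups of quasi-abelianized
braid groups, \emph{J.~Algebra} \textbf{558} (2020), 3--23. Numbering as
in arXiv:1709.01853.

\bibitem{BGKN} J.~Burillo, M.~Gutierrez, S.~Krsti\'c and Z.~Nitecki,
Crossing matrices and Thurston's normal form for braids,
\emph{Topology Appl.} \textbf{118} (2002), 293--308.

\bibitem{Digne} F.~Digne, Pr\'esentation des groupes de tresses purs et
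de certaines de leurs extensions, preprint.

\bibitem{GGO} D.~L.~Gon\c{c}alves, J.~Guaschi and O.~Ocampo, Quotients of
the Artin braid groups and crystallographic groups, arXiv:1503.04527.
Published version: \emph{J.~Algebra} \textbf{474} (2017), 393--423.

\bibitem{GGO2} D.~L.~Gon\c{c}alves, J.~Guaschi and O.~Ocampo, Embeddings
of finite groups in $B_n/\Gamma_k(P_n)$ for $k=2,3$, arXiv:1805.11379.

\bibitem{Hansen} V.~L.~Hansen, \emph{Braids and coverings: selected
topics}, London Math.\ Soc.\ Student Texts \textbf{18}, Cambridge
University Press, 1989.

\bibitem{Marin} I.~Marin, Crystallographic groups and flat manifolds from
complex reflection groups, \emph{Geom.\ Dedicata} \textbf{182} (2016),
233--247; arXiv:1509.06213.

\bibitem{Moon} J.~W.~Moon, Tournaments with a given automorphism group,
\emph{Canad.\ J.\ Math.} \textbf{16} (1964), 485--489.

\bibitem{Oc} O.~Ocampo, Crystallographic quotients of Artin braid groups
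and torus bundles over flat $3$-manifolds, arXiv:2610.20478.

\bibitem{PS} F.~Panaite and M.~D.~Staic, A quotient of the braid group
related to pseudosymmetric braided categories, \emph{Pacific J.\ Math.}
\textbf{244} (2010), 155--167.

\bibitem{Tits} J.~Tits, Normalisateurs de tores I. Groupes de Coxeter
\'etendus, \emph{J.~Algebra} \textbf{4} (1966), 96--116.

\end{thebibliography}

\end{document}
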